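\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\cal A}}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\pf}{\underline{Proof}\ }

\begin{document}

\title{Lattice points in convex bodies\\ of dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $K$ be a convex body whose boundary is smooth and has positive
Gaussian curvature. We show that the number of integer points in $RK$
differs from the volume of $RK$ by $O(R^{34/15+\e})$ in dimension 4
and by $O(R^{25/8+\e})$ in dimension 5. This improves Guo's exponents
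$61/26$ and $585/179$. The four-dimensional argument divides the
boundary according to the size of a Fubini--Pick cubic form.
\end{abstract}

In this article we improve the error term in the lattice point problem
for general smooth convex bodies in $\R^4$ and $\R^5$.

Let $K\subset\R^d$ be a convex body with the origin in its interior.
Throughout the paper, $\partial K$ is $C^\infty$ and has positive
Gaussian curvature at every point. For $R\geq1$ and $\xi\in\R^d$, the
{\em lattice remainder} is
\[
P(R,\xi)=\#\big(\Z^d\cap(RK+\xi)\big)-|K|R^d.
\]
It is a long-standing conjecture that
\begin{equation}\label{conj}
P(R,0)=O(R^{d-2+\e})\quad\hbox{for all }\e>0,\ d\geq3.
\end{equation}
The exponent $d-2$ cannot be lowered when $K$ is the unit ball, since
the integer points in $RK$ then lie on only $O(R^2)$ spheres about the
origin. For ellipsoids, the bound $O(R^{d-2})$ was proved by Bentkus and
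G\"otze \cite{BG} for $d\geq9$ and by G\"otze \cite{Go} for $d\geq5$.

For general $K$, Hlawka \cite{Hl} obtained the exponent
$d-2+\frac2{d+1}$. This was lowered, by versions of van der Corput's
method, in the work of Kr\"atzel and Nowak \cite{KN}, M\"uller \cite{Mu}
and Guo \cite{Gu}. Guo's exponent for $d\geq4$, the best that we know of
in the literature, is
\[
d-2+\frac{d^2+3d+8}{d^3+d^2+5d+4}.
\]
It equals $61/26=2.346\dots$ for $d=4$ and $585/179=3.268\dots$ for
$d=5$. We prove the following.

\begin{theorem}\label{thm1}
For every $\e>0$ there is a constant $C$, depending only on $K$ and
$\e$, such that for all $R\geq1$ and $\xi\in\R^d$:

\smallskip
(i) if $d=4$, then $|P(R,\xi)|\leq CR^{34/15+\e}$;

\smallskip
(ii) if $d=5$, then $|P(R,\xi)|\leq CR^{25/8+\e}$.
\end{theorem}

Here $34/15=2.266\dots$ and $25/8=3.125$, so we do not reach the
conjectured bound (\ref{conj}). The main result is (i). Part (ii) comes
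from the first step of its proof, which on its own would give the
exponent $16/7=2.285\dots$ in dimension 4. By subtraction we get an
asymptotic formula for thin shells.

\begin{corollary}
Let $\tau=11/15$ if $d=4$ and $\tau=7/8$ if $d=5$, and fix $\e>0$. Then
\[
\#\big(\Z^d\cap((R+\delta)K\setminus RK)\big)
=(1+o(1))\,d|K|R^{d-1}\delta
\]
as $R\to\infty$, uniformly for $R^{-\tau+\e}\leq\delta\leq1$.
\end{corollary}

We now outline the proof. Poisson summation leads to sums of
$e^{2\pi iRh(k)}$ over $k\in\Z^d$ with $|k|\approx T$, where $h$ is the
support function of $K$. On balls of radius $H=(T^2/R)^{1/3}$ the phase
is essentially quadratic. As in the work of Davenport \cite{Da} and
G\"otze \cite{Go}, a quadratic sum is controlled by the number of short
vectors in an auxiliary lattice. Since $h$ is homogeneous, this lattice
moves along a unipotent orbit when the ball moves along a ray. The
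method of Eskin, Margulis and Mozes \cite{EMM}, which was applied to
theta sums in \cite{BGHM}, then gives square root cancellation on
average, provided that the quadratic form has rank at most 4. This
proves (ii).

For (i) we need square root cancellation on sets of larger volume
$aH^4$, where $a$ is a small power of $R$. We choose their shape
according to the trace-free part of the third derivative of $h$. Where
this cubic form is small, the phase remains quadratic on a flat disc of
the required volume, and the previous argument applies. Where it is
large, we use van der Corput differencing over a needle of length $aH$
and width $H$ which points in the radial direction. Long differences are
then nearly radial. Such differences produce a nondegenerate Hessian, as
was already used in \cite{Mu}, \cite{Gu}, and we treat them by a second
unipotent average. Short differences can produce a degenerate Hessian.
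On a quadric its rank may drop by 2 on a whole hyperplane of
differences, which is more than we can afford. The lower bound on the
cubic form rules this out, through a sublevel set estimate for harmonic
cubics in three variables.


\section{Notation and preliminaries}\label{prel}

\noindent{\bf General notation:}
\medskip

$d$ is 4 or 5, $n=d-1$, and $e(t)=e^{2\pi it}$.

$A\lesssim B$: $A\leq CB$, with $C$ independent of $R$, $T$ and $\xi$.
It may depend on $K$ and on the bounds for the derivatives of cutoff
functions.

$A\approx B$: both $A\lesssim B$ and $B\lesssim A$ hold.

$A\lessapprox B$: $A\leq C_\e R^\e B$ for every $\e>0$. We always take
$R$ to be large.

$\A=\{y\in\R^d:\ T/4\leq|y|\leq4T\}$, and $\bar y=y/|y|$ for $y\in\A$.

$\psi$: a fixed smooth nonnegative function supported in the unit ball,
with integral 1.

\medskip
\noindent{\bf Counting functions:}
\medskip

Let $\Gamma$ be a lattice and $E$ a convex body symmetric about 0. A
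translate of $\frac12E$ contains at most $\#(\Gamma\cap E)$ points of
$\Gamma$, as one sees by taking differences. Hence a translate of $CE$
contains $\lesssim\#(\Gamma\cap E)$ of them. Likewise, if one side of a
box is stretched by a factor $M\geq1$, the count grows by a factor
$O(M)$. We use these facts freely.

For a symmetric matrix $B$ and an ellipsoid $E$ centered at 0, with
polar body $E^*$, let
\[
N(B,E)=\#\{(v,m)\in\Z^d\times\Z^d:\ v\in E,\ Bv-m\in E^*\}.
\]
If $E$ is the ball of radius $L$, we write $N(B,L)$. For a unit vector
$\om$, let
\[
Z(\om;l,r)=\#\{v\in\Z^d:\ |v\cdot\om|\leq l,\ \dist(v,\R\om)\leq r\}.
\]

\begin{lemma}\label{cyl}
For all $l,r>0$ we have $\int_{S^n}Z(\om;l,r)\,d\om\lesssim1+lr^n$.
\end{lemma}

\pf Let $p(|v|)$ be the measure of the set of $\om$ for which the
cylinder in question contains $v$. Then $p$ is nonincreasing. There are
$O(s^d)$ nonzero integer vectors of length at most $s$, so that
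$\sum_{v\neq0}p(|v|)\lesssim\int p(|v|)dv\approx lr^n$.
\qed

\medskip
\noindent{\bf The cubic form:}
\medskip

The support function $h(x)=\sup_{y\in K}x\cdot y$ is smooth away from 0
and homogeneous of degree 1. For $\om\in S^n$, the form
$\langle u,v\rangle_\om=\nabla^2h(\om)[u,v]$ is positive semidefinite
with kernel $\R\om$. Differentiating the identity $\nabla^2h(x)x=0$
gives
\[
\nabla^3h(\om)[\om,u,v]=-\langle u,v\rangle_\om.
\]
Let $\Pi$ be a hyperplane through 0 which does not contain $\om$. Write
$u=u_0\om+u'$ with $u'\in\Pi$, and let $F$ be the restriction of
$\nabla^3h(\om)$ to $\Pi$. Then
\begin{equation}\label{cubic}
\nabla^3h(\om)[u,v,w]=F(u',v',w')-u_0\langle v',w'\rangle_\om
-v_0\langle u',w'\rangle_\om-w_0\langle u',v'\rangle_\om.
\end{equation}
If $\Pi$ is replaced by $\{u'+\ell(u')\om\}$, where $\ell$ is linear,
then the trace of $F$ with respect to $\langle\cdot,\cdot\rangle_\om$
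changes by $-(n+2)\ell$. There is therefore exactly one hyperplane
$\Pi_\om$ for which $F=F_\om$ is trace-free, and it depends smoothly on
$\om$. From now on $u_0$ and $u'$ refer to this hyperplane. Up to
normalization, $F_\om$ is the classical Fubini--Pick form of the
hypersurface $\{h=1\}$.

We let $\gamma(\om)$ be the norm of $F_\om$ with respect to
$\langle\cdot,\cdot\rangle_\om$. This is a Lipschitz function of $\om$.
We also write $A_\om(u)$ for the symmetric matrix
$\nabla^3h(\om)[u,\cdot,\cdot]$.


\section{The decomposition into quadratic sums}

The following lemma is a form of Weyl's inequality; cf. \cite{Da},
\cite{Go}.

\begin{lemma}\label{weyl}
Let $E$ be the image of the unit ball under an invertible linear map
$M$. Let $\chi$ be supported in a bounded set $X$, with
$|\nabla^j\chi|\lesssim_j(\operatorname{diam}E)^{-j}$ for all $j\geq0$,
and let $\Phi$ be real-valued. Suppose that for each $y\in X+E$ we are
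given a symmetric matrix $B(y)$ such that all derivatives of order
$j\geq2$ of
\[
z\mapsto\Phi(y+Mz)-\tfrac12B(y)Mz\cdot Mz
\]
are $O_j(1)$ on the unit ball. Then
\[
\Big|\sum_{k\in\Z^d}\chi(k)e(\Phi(k))\Big|
\lesssim|E|^{-1/2}\int_{X+E}N(B(y),E)^{1/2}dy.
\]
\end{lemma}

\pf The sum is equal to $|\det M|^{-1}\int_{X+E}\Sigma_y\,dy$, where
\[
\Sigma_y=\sum_k\psi(M^{-1}(k-y))\chi(k)e(\Phi(k)).
\]
Fix $y$ and let $B=B(y)$. By our assumptions,
\[
\Sigma_y=\sum_kb(M^{-1}(k-y))\,e(\tfrac12Bk\cdot k+\eta\cdot k)
\]
for some $\eta\in\R^d$ and some $b$ supported in the unit ball, with
bounded derivatives of each order. Expand $|\Sigma_y|^2$ as a sum over
pairs $(k+v,k)$ and apply Poisson summation in $k$. This gives
\[
|\Sigma_y|^2\lesssim|E|\sum_{v\in\Z^d\cap2E}\ \sum_{m\in\Z^d}
(1+|M^t(Bv-m)|)^{-d-1}.
\]
Since $E^*=\{z:|M^tz|\leq1\}$, covering by translates of $E\times E^*$
shows that the double sum is $\lesssim N(B,E)$.
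\qed


\section{Proof of Theorem \ref{thm1}}

Let $w$ belong to a bounded set of smooth functions supported in
$\{1/2\leq|x|\leq2\}$. For $\xi\in\R^d$ define
\[
S(R,T)=\sum_{k\in\Z^d}w(k/T)\,e(Rh(k)+\xi\cdot k),
\qquad H=(T^2/R)^{1/3}.
\]
The theorem will follow from two estimates for this sum. The first is
proved in Section \ref{dil}, and the second in Sections
\ref{diff}--\ref{harm}.

\begin{proposition}\label{propA}
If $d\in\{4,5\}$ and $R^{1/2}\leq T\leq R$, then
\[
|S(R,T)|\lessapprox T^dH^{-d/2}.
\]
\end{proposition}

\begin{proposition}\label{propB}
If $d=4$ and $R^{3/5}\leq T\leq R^{11/15}$, then
\[
|S(R,T)|\lessapprox T^{5/2}R^{23/30}.
\]
\end{proposition}

We deduce the theorem by the usual smoothing argument. Let $\tau=11/15$
if $d=4$ and $\tau=7/8$ if $d=5$, and put $\delta=R^{-\tau+\e}$. Let
$\rho\geq0$ be smooth, supported in $K\cap(-K)$, with integral 1, and
let $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$. By convexity,
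\[
1_{(R-\delta)K}*\rho_\delta\leq1_{RK}\leq1_{(R+\delta)K}*\rho_\delta.
\]
Poisson summation gives
\begin{equation}\label{poisson}
|P(R,\xi)|\lesssim R^{d-1}\delta+\max_{R'=R\pm\delta}R^d\Big|\sum_{k\neq0}
\widehat{1_K}(R'k)\widehat\rho(\delta k)e(-\xi\cdot k)\Big|.
\end{equation}
The first term is $R^{d-1-\tau+\e}$, which is the bound claimed. By
stationary phase (see \cite[Section 7.7]{Ho}),
\[
\widehat{1_K}(x)=b_+(x)e(-h(x))+b_-(x)e(h(-x)),\quad|x|\geq1,
\]
where $|\nabla^jb_\pm(x)|\lesssim_j|x|^{-(d+1)/2-j}$. Split the sum in
(\ref{poisson}) smoothly into dyadic pieces $|k|\approx T$. Those with
$T>(R')^\tau$ contribute $O(1)$, because $\widehat\rho$ decays rapidly.
After conjugating or replacing $k$ by $-k$, each of the other
$O(\log R)$ pieces is bounded by two terms of the form
\[
{\cal E}(T)=R^{(d-1)/2}T^{-(d+1)/2}|S(R,T)|,
\]
where we have renamed $R'$ as $R$. Trivially,
${\cal E}(T)\lesssim(RT)^{(d-1)/2}$.

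Let $d=5$. For $T\leq R^{1/2}$ the trivial bound is at most $R^3$. For
$R^{1/2}\leq T\leq R^{7/8}$, Proposition \ref{propA} gives
${\cal E}(T)\lessapprox R^{17/6}T^{1/3}\leq R^{25/8}$.

Let $d=4$. For $T\leq R^{1/2}$ the trivial bound is at most
$R^{9/4}\leq R^{34/15}$. For $R^{1/2}\leq T\leq R^{3/5}$, Proposition
\ref{propA} gives
${\cal E}(T)\lessapprox R^{13/6}T^{1/6}\leq R^{34/15}$. In the remaining
range, Proposition \ref{propB} gives
${\cal E}(T)\lessapprox R^{3/2+23/30}=R^{34/15}$.
\qed


\section{Averaging along rays}\label{dil}

Write $\R^{2d}=\R^r\times\R^r\times\R^{2d-2r}$ with $r\leq4$, and define
\[
g_Y(x,y,z)=(x/Y,Yy,z),\qquad u_s(x,y,z)=(x,y+sx,z).
\]
These maps belong to an action of $SL_2(\R)$, and
$g_Yu_sg_Y^{-1}=u_{Y^2s}$. For a lattice $\Gamma\subset\R^{2d}$, let
${\cal N}(\Gamma)$ be the number of its points in the unit ball. The
next lemma is a variant of the estimates in \cite[Section 5]{EMM} and
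\cite{BGHM}. We give the proof, arranged as in \cite{BQ}.

\begin{lemma}\label{emm}
For every $\e>0$, every $Y\geq1$ and every lattice $\Gamma$,
\[
\int_{-1/2}^{1/2}{\cal N}(g_Yu_s\Gamma)^{1/2}ds
\leq C_\e Y^\e{\cal N}(\Gamma)^{1/2}.
\]
\end{lemma}

\pf We first show that for every nonzero $p$ in the exterior algebra of
$\R^{2d}$,
\begin{equation}\label{linear}
\int_{-1}^1\|g_Yu_sp\|^{-1/2}ds\leq C\|p\|^{-1/2},
\end{equation}
with $C$ independent of $Y$. The eigenvalues of $g_Y$ on the exterior
algebra are at most $Y^r$, so every irreducible component has highest
weight $j\leq4$. It suffices to consider one component. We may identify
it with the polynomials of degree at most $j$, with
$u_sp(x)=p(x+s)$ and $g_Yp(x)=Y^jp(Y^{-2}x)$. Let $\|p\|=1$, and let
$s_i$ be the real parts of those roots of $p$ which have modulus at most
4. For $|s|\leq1$ we have
\[
\|g_Yu_sp\|\approx Y^j\sup_{|x|\leq Y^{-2}}|p(s+x)|
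\gtrsim Y^j\prod_i(Y^{-2}+|s-s_i|).
\]
By H\"older's inequality, the left side of (\ref{linear}) is
\[
\lesssim Y^{-j/2}\int_0^5(Y^{-2}+s)^{-j/2}ds,
\]
which is bounded when $j\leq4$. This proves (\ref{linear}).

For a subspace $V$ spanned by vectors of $\Gamma$, let $\|V\|$ be the
covolume of $\Gamma\cap V$ in $V$, with $\|\{0\}\|=1$. We use two
standard facts from the geometry of numbers (see \cite{Da},
\cite{EMM}):
\[
{\cal N}(\Gamma)\approx\max_V\|V\|^{-1},\qquad
\|V\cap V'\|\,\|V+V'\|\leq\|V\|\,\|V'\|.
\]
Fix a large $Y_0$. Let $\Omega\geq1$ bound the norms of
$(g_{Y_0}u_s)^{\pm1}$, $|s|\leq1$, on the exterior algebra. Put
$\eta=\frac12\Omega^{-2}$ and
\[
\phi(V)=\eta^{i(2d-i)}\|V\|^{-1}\ \ (i=\dim V),\qquad
f(\Gamma)=\max_V\phi(V).
\]
For $|s|\leq1$, the maximum defining $f(g_{Y_0}u_s\Gamma)$ is attained
at the image of some $V$ with $\phi(V)\geq\Omega^{-2}f(\Gamma)$. There
is at most one such $V$ in each dimension. Indeed, two distinct ones
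would give
\[
\phi(V\cap V')\phi(V+V')\geq\eta^{-2}\phi(V)\phi(V')\geq4f(\Gamma)^2,
\]
which is impossible. Hence (\ref{linear}) implies that
\[
\int_{-1}^1f(g_{Y_0}u_s\Gamma)^{1/2}ds\leq C_1f(\Gamma)^{1/2},
\]
where $C_1$ does not depend on $Y_0$.

We iterate this $k$ times. Observe that
\[
g_{Y_0}u_{s_{k-1}}\cdots g_{Y_0}u_{s_0}=g_{Y_0^k}u_s,\qquad
s=\sum_{i=0}^{k-1}Y_0^{-2i}s_i,
\]
and that for fixed $s_1,\dots,s_{k-1}\in[-1,1]$ the variable $s$ covers
$[-\frac12,\frac12]$ as $s_0$ runs over $[-1,1]$. Therefore
\[
\int_{-1/2}^{1/2}f(g_{Y_0^k}u_s\Gamma)^{1/2}ds\leq C_1^kf(\Gamma)^{1/2}.
\]
Choose $Y_0$ with $Y_0^\e\geq C_1$, and $k$ with
$Y_0^k\leq Y<Y_0^{k+1}$. The lemma follows, since $f\approx{\cal N}$
with constants depending only on $Y_0$.
\qed

\bigskip

Our quadratic forms will have eigenvalues of different sizes, so we need
the following version. Let $v_i$ and $m_i$, $1\leq i\leq d$, be linear
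coordinates on two copies of $\R^d$. Let $\beta_1,\dots,\beta_d$ be real
numbers, at most four of which are nonzero. For $l=(l_1,\dots,l_d)$
with $l_i>0$, put
\[
N_t(l)=\#\{(v,m)\in\Z^d\times\Z^d:\ |v_i|\leq l_i,\
|t\beta_iv_i-m_i|\leq l_i^{-1}\hbox{ for all }i\}.
\]

\begin{lemma}\label{shrink}
Assume that $|\beta_i|l_i^2\leq R^C$ for all $i$. Let $\kappa\gtrsim1$,
and set $l_i^\kappa=\min(l_i,\kappa|\beta_i|^{-1/2})$. Then for any
interval $I$ of length $\approx1$,
\[
\int_IN_t(l)^{1/2}dt\lessapprox\int_IN_t(l^\kappa)^{1/2}dt.
\]
\end{lemma}

\pf We may assume that $\kappa\geq1$. We have $l^{\kappa'}=l$ as soon as
$\kappa'$ is at least each of the numbers $l_i|\beta_i|^{1/2}$. It is
thus enough to compare $l^{\kappa'}$ with $l^\kappa$ when
$\kappa<\kappa'\leq R^C$ and none of these numbers lies in
$(\kappa,\kappa')$, and to repeat this at most four times.

Call $i$ {\em active} if $l_i|\beta_i|^{1/2}\geq\kappa'$. There are at
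most four active indices, and the others satisfy
$|\beta_i|l_i^2\leq\kappa^2$. Let $\Gamma_{t,\kappa}$ be the image of
$\Z^{2d}$ under the map
\[
(v,m)\mapsto\big(v_i/l_i^\kappa,\ \pm l_i^\kappa(t\beta_iv_i-m_i)\big)_{i},
\]
where $\pm$ is the sign of $\beta_i$ (and is $+$ if $\beta_i=0$). Then
$N_t(l^\kappa)\approx{\cal N}(\Gamma_{t,\kappa})$. Let $g_Y$ and $u_s$
act on the active pairs of coordinates. If $t=t_0+\kappa^{-2}s$ and
$|s|\leq\frac12$, then $\Gamma_{t,\kappa'}$ differs from
$g_{\kappa'/\kappa}u_s\Gamma_{t_0,\kappa}$ by a bounded shear in the
other pairs. By Lemma \ref{emm}, the average of $N_t(l^{\kappa'})^{1/2}$
over these $t$ is $\lessapprox N_{t_0}(l^\kappa)^{1/2}$. For the same
$t$ we also have $N_{t_0}(l^\kappa)\approx N_t(l^\kappa)$. It remains to
cover $I$ by boundedly overlapping intervals of length $\kappa^{-2}$
centered in $I$.
\qed

\bigskip

We apply this first to the Hessian of $h$. For $J\leq W$ define
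\[
E_\om(J,W)=\{v:\ J^{-2}v_0^2+W^{-2}\langle v',v'\rangle_\om\leq1\}.
\]
This ellipsoid has volume $\approx JW^n$.

\begin{lemma}\label{hess}
Let $d\in\{4,5\}$, $1\leq T\leq R$ and $1\leq J\leq W\leq R$. Then
\[
\int_\A N\big(R\nabla^2h(y),E_{\bar y}(J,W)\big)^{1/2}dy\lessapprox T^d.
\]
\end{lemma}

\pf Write $y=(T/t)\om$, and let $\mu=R/T\geq1$, so that
$R\nabla^2h(y)=t\mu\nabla^2h(\om)$. Let $e_1,\dots,e_n$ be a basis of
$\Pi_\om$ which is orthonormal for $\langle\cdot,\cdot\rangle_\om$. Use
the coordinates given by $v=v_0\om+\sum v_ie_i$, $m_0=m\cdot\om$,
$m_i=m\cdot e_i$. The integrand is then $\approx N_t(l)^{1/2}$ with
\[
\beta_0=0,\ \ l_0=J,\qquad\beta_i=\mu,\ \ l_i=W\quad(1\leq i\leq n).
\]
Let $l_*=\max(J^{-1/n},J^{1/n}/\mu)$. Then $\mu^{-1/2}\leq l_*\leq W$,
and Lemma \ref{shrink} with $\kappa=\mu^{1/2}l_*$ allows us to replace
$W$ by $l_*$. We claim that
\begin{equation}\label{start}
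N_t(l^\kappa)\lesssim Z(\om;J,J^{-1/n})\,Z(\om;J^{-1},J^{1/n}).
\end{equation}
Every pair counted has $|v_0|\leq J$ and $|m_0|\leq J^{-1}$. If
$l_*=J^{-1/n}$, then $|v_i|\leq J^{-1/n}$ for $i\geq1$, and $v$
determines each $m_i$ to within $J^{1/n}$. Otherwise
$|m_i|\lesssim\mu l_*+l_*^{-1}\lesssim J^{1/n}$ for $i\geq1$, and $m$
determines each $v_i$ to within $O(1/(\mu l_*))=O(J^{-1/n})$. In both
cases (\ref{start}) follows. We now integrate in $\om$, using the
Cauchy--Schwarz inequality and Lemma \ref{cyl}.
\qed

\bigskip

\underline{Proof of Proposition \ref{propA}.}
Let $\Phi(y)=Rh(y)+\xi\cdot y$. On $\A$ we have
$|\nabla^j\Phi|\lesssim RT^{1-j}\leq H^{-j}$ for $j\geq3$. Hence Lemma
\ref{weyl} applies with $B(y)=R\nabla^2h(y)$ and with $E$ the ball of
radius $H$. We conclude by Lemma \ref{hess} with $J=W=H$.
\qed


\section{Short and long differences}\label{diff}

From now on $d=4$ and $R^{3/5}\leq T\leq R^{11/15}$. Recall that
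$R=T^2H^{-3}$. We set
\[
a=T^{1/3}R^{-1/5},\qquad Q=aH,\qquad L=a^{1/2}H^2,\qquad D=a^3H^2.
\]
Then
\begin{equation}\label{param}
a\geq1,\qquad H/a^2=R^{1/15},\qquad a^6H^3\leq T,\qquad a^{5/2}H^4\leq T.
\end{equation}
Each of the last two inequalities is equivalent to $T\leq R^{11/15}$.
It follows that
\begin{equation}\label{param2}
H\leq Q\leq L\leq D\leq\frac{T}{a^3H},\qquad D^2\leq TH,\qquad
RQL^3\leq T^3.
\end{equation}

For $x\in\R^4$ and $q\in\Z^4$, define
\[
f_x(k)=\psi\Big(\frac{k-x}D\Big)w\Big(\frac kT\Big)e(Rh(k)+\xi\cdot k),
\qquad S_{x,q}=\sum_kf_x(k+q)\overline{f_x(k)}.
\]
We consider only $|q|\lesssim Q$, and only those $x$ for which $f_x$ is
not identically zero. All points within $O(D)$ of such an $x$ lie in
$\A$. Up to a constant factor of modulus 1,
\[
S_{x,q}=\sum_k\chi(k)e(G_q(k)),\qquad G_q(y)=R(h(y+q)-h(y)),
\]
where $\chi$ is supported in $|y-x|\leq D$ and
\begin{equation}\label{derivs}
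|\nabla^j\chi|\lesssim D^{-j},\qquad|\nabla^jG_q|\lesssim R|q|T^{-j}.
\end{equation}
Moreover,
\begin{equation}\label{Bq}
\nabla^2G_q(y)=B_q(y)+O(R|q|^2T^{-3}),\qquad
B_q(y):=R|y|^{-2}A_{\bar y}(q).
\end{equation}

We need to know the singular values of $A_\om(u)$. If $u'\neq0$, let
$\rho_1(u')\leq\rho_2(u')$ be the eigenvalues of $F_\om(u',\cdot,\cdot)$
on the orthogonal complement of $u'$ in $\Pi_\om$. Here orthogonality
and eigenvalues refer to $\langle\cdot,\cdot\rangle_\om$.

\begin{lemma}\label{sing}
Let $1/2\leq|u|\leq2$ and $\theta=\dist(u,\R\om)$. If $c>0$ is a small
enough constant, then the following hold.

\smallskip
(i) If $\theta\leq c$, then $A_\om(u)$ has three eigenvalues of absolute
value $\approx1$. The fourth has absolute value $\approx\theta^2$, and
has a unit eigenvector within $O(\theta)$ of $\om$.

\smallskip
(ii) If $\theta>c$, then the singular values of $A_\om(u)$ are
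comparable, in some order, to $1$, $1$, $|u_0-\rho_1(u')|$,
$|u_0-\rho_2(u')|$.
\end{lemma}

\pf The case $u'=0$ is clear. Otherwise let
$s=\langle u',u'\rangle_\om^{1/2}\approx\theta$. Take the basis
consisting of $\om$, $u'/s$, and orthonormal eigenvectors for
$\rho_1,\rho_2$. By (\ref{cubic}), the form $A_\om(u)$ has in this basis
the matrix
\[
\begin{pmatrix}
0&-s&0&0\\ -s&*&*&*\\ 0&*&\rho_1-u_0&0\\ 0&*&0&\rho_2-u_0
\end{pmatrix},
\]
where the stars are bounded. If $s\approx1$, they can be removed by
bounded row and column operations, which proves (ii). In case (i) we
have $|u_0|\approx1$ and $\rho_j=O(\theta)$, so that
$|\det A_\om(u)|\approx\theta^2$. Also
$A_\om(u)=-u_0\nabla^2h(\om)+O(\theta)$. This gives (i), since 0 is a
simple eigenvalue of $\nabla^2h(\om)$ with eigenvector $\om$.
\qed

\bigskip

The lower bound on the cubic form is used only in the next lemma, which
is proved in Section \ref{harm}.

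\begin{lemma}\label{sum}
Let $0<\gamma_0\leq1$ and $\gamma(\om)\geq\gamma_0$. Let
$\sigma_1(q),\dots,\sigma_4(q)$ be the singular values of $A_\om(q)$.
Then for any constant $C_0$,
\[
\sum_{q\in\Z^4,\ |q|\leq C_0H}\ \prod_{i=1}^4
\Big(1+\min\Big(H,\frac{H\gamma_0}{\sigma_i(q)}\Big)\Big)\lessapprox H^4.
\]
\end{lemma}

\begin{lemma}\label{short}
If $\gamma(\bar x)\geq a^{-3}$, then for any constant $C_0$,
\[
\sum_{|q|\leq C_0H}|S_{x,q}|\lessapprox D^4.
\]
\end{lemma}

\pf Let $|q|\leq C_0H$. By (\ref{derivs}), $|\nabla^jG_q|\lesssim H^{-j}$
for $j\geq2$. We insert the partition of unity
$1=H^{-4}\int\psi((k-x-z)/H)dz$ and apply Poisson summation to each
piece, absorbing the nonlinear part of the phase in the amplitude. This
gives
\[
|S_{x,q}|\lesssim\int_{|z|\lesssim D}\ \sum_{m\in\Z^4}
(1+H|\nabla G_q(x+z)-m|)^{-16}dz.
\]
By (\ref{derivs}) and (\ref{Bq}),
\[
\nabla G_q(x+z)=\eta+B_q(x)z+O(RHD^2T^{-3}),\qquad\eta=\nabla G_q(x).
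\]
The error is $O(D^2/(H^2T))=O(1/H)$ by (\ref{param2}), so it may be
dropped.

Use orthonormal coordinates in which $B_q(x)$ is diagonal, with entries
$\beta_i$. For each $i$,
\begin{eqnarray*}
&&\int_{|z_i|\lesssim D}(1+H|\eta_i+\beta_iz_i-m_i|)^{-4}dz_i\\
&&\qquad\lesssim\min\Big(D,\frac1{H|\beta_i|}\Big)
\Big(1+\frac{|m_i-\eta_i|}{1+D|\beta_i|}\Big)^{-2}.
\end{eqnarray*}
The last factor changes by a bounded ratio when $m$ moves by $O(1)$, so
the sum over $m$ may be compared with an integral. Hence
\begin{eqnarray*}
|S_{x,q}|&\lesssim&\prod_{i=1}^4(1+D|\beta_i|)
\min\Big(D,\frac1{H|\beta_i|}\Big)\\
&\lesssim&\frac{D^4}{H^4}\prod_{i=1}^4
\Big(1+\min\Big(H,\frac1{D|\beta_i|}\Big)\Big).
\end{eqnarray*}
Now $|\beta_i|\approx H^{-3}\sigma_i(q)$, so that
$1/(D|\beta_i|)\approx Ha^{-3}/\sigma_i(q)$. We conclude by Lemma
\ref{sum} with $\om=\bar x$ and $\gamma_0=a^{-3}$.
\qed

\bigskip

We turn to the long differences. Let
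\[
{\cal Q}(\om)=\{q\in\Z^4:\ C_0H<|q|\leq2Q,\ \dist(q,\R\om)\leq3H\}.
\]
We fix $C_0=6/c$, where $c$ is as in Lemma \ref{sing}.

\begin{lemma}\label{long}
We have
\[
\int_\A\ \sum_{q\in{\cal Q}(\bar y)}N(B_q(y),L)^{1/2}dy\lessapprox L^2T^4.
\]
\end{lemma}

\pf Write $y=Tt^{-1/2}\om$. We divide the pairs $(q,\om)$ into
$O(\log^2R)$ classes, on each of which
\[
U\leq|q|<2U,\qquad\max(1,\dist(q,\R\om))\approx\varphi U.
\]
It suffices to treat one class. Let $U=bH$. Then
\[
1\lesssim b\lesssim a,\qquad U^{-1}\lesssim\varphi\lesssim b^{-1},
\]
and for each $\om$ the class contains $O(\varphi^3U^4)$ vectors $q$. Put
\[
\mu=RU/T^2=bH^{-2},\qquad\Lambda=\mu L=ba^{1/2},
\]
so that $B_q(y)=t\mu A_\om(q/U)$.

Fix $q$ and $\om$. We use orthonormal coordinates, for both $v$ and $m$,
in which $\mu A_\om(q/U)$ is diagonal with entries $\beta_i$. By Lemma
\ref{sing}(i), $|\beta_i|\approx\mu$ for $i\leq3$, and the fourth axis
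makes an angle $O(\varphi)$ with $\R\om$. If $\dist(q,\R\om)\geq1$, then
$|\beta_4|\approx\mu\varphi^2$. Otherwise $\varphi\approx U^{-1}$ and
$|\beta_4|\lesssim\mu\varphi^2$, and we replace $\beta_4$ by
$\mu\varphi^2$. For $|v_4|\leq L$ this moves $t\beta_4v_4$ by
\[
O(\mu U^{-2}L)=O\big((a/b)L^{-1}\big).
\]
Thus in either case
\begin{equation}\label{modify}
N(B_q(y),L)\lesssim(a/b)N_t(l),\qquad l=(L,L,L,L),
\end{equation}
where now $|\beta_4|\approx\mu\varphi^2$.

Let $\zeta=\min(\varphi^{-1/4},\varphi\Lambda)$. We have
$\zeta\gtrsim\mu^{1/2}$, because $\mu\lesssim1$ and
$\varphi\Lambda\gtrsim a^{1/2}/H$. We may therefore apply Lemma
\ref{shrink} with $\kappa=\zeta\mu^{-1/2}$. Since
$\zeta\leq\varphi\mu L$, the new lengths are
\[
l_i^\kappa\approx\zeta/\mu\quad(i\leq3),\qquad
l_4^\kappa\approx\zeta/(\mu\varphi).
\]
A pair counted by $N_t(l^\kappa)$ satisfies
\[
|m_i|\lesssim\zeta+\mu/\zeta\lesssim\zeta\quad(i\leq3),\qquad
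|m_4|\lesssim\varphi(\zeta+\mu/\zeta)\lesssim\varphi\zeta.
\]
Moreover, $m$ determines $v_1,v_2,v_3$ to within $O(1/\zeta)$ and $v_4$
to within $O(1/(\varphi\zeta))$. Both of these boxes have eccentricity
$1/\varphi$, so we may replace their axis by $\R\om$. Hence
\[
N_t(l^\kappa)\lesssim
Z(\om;\varphi\zeta,\zeta)\,Z(\om;(\varphi\zeta)^{-1},\zeta^{-1}).
\]
The right side does not depend on $q$ or $t$. By Lemma \ref{cyl} and the
Cauchy--Schwarz inequality, and since $\varphi\zeta^4\leq1$, the
integral of its square root over $\om$ is
\[
\lesssim(\varphi\zeta^4)^{-1/2}\leq1+\Lambda^{-2}\varphi^{-5/2}.
\]
Together with (\ref{modify}), this shows that the class contributes
\begin{eqnarray*}
&\lessapprox&T^4(a/b)^{1/2}U^4(\varphi^3+\Lambda^{-2}\varphi^{1/2})\\
&\lesssim&T^4H^4\big((ab)^{1/2}+ba^{-1/2}\big)
\ \lesssim\ T^4aH^4\ =\ T^4L^2.
\end{eqnarray*}
\qed


\section{Proof of Proposition \ref{propB}}

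Let $S_x=\sum_kf_x(k)$, so that $S(R,T)=D^{-4}\int S_x\,dx$. Since
$T^4/L=T^{5/2}R^{23/30}$, we have to prove that
\begin{equation}\label{goal}
\int|S_x|\,dx\lessapprox D^4T^4L^{-1}.
\end{equation}
We split the domain of integration into the set $X_1$ where
$\gamma(\bar x)<a^{-3}$ and the set $X_2$ where
$\gamma(\bar x)\geq a^{-3}$.

\medskip

{\it Case 1: $x\in X_1$.} Let $J=H/a^2\geq1$ and $E=E_{\bar x}(J,Q)$.
Then $|E|\approx JQ^3=L^2$. If $|y-x|\lesssim D$, then by (\ref{param2})
\[
|\bar y-\bar x|\lesssim a^{-3}=J/Q.
\]
Consequently $\gamma(\bar y)\lesssim a^{-3}$. Also, each of $E$ and
$E_{\bar y}(J,Q)$ is contained in a bounded dilate of the other, because
the functional $v\mapsto v_0$ depends smoothly on $\om$. By
(\ref{cubic}), for $v\in E$ we have
\[
|R\nabla^3h(y)[v,v,v]|\lesssim H^{-3}(a^{-3}Q^3+JQ^2)\lesssim1.
\]
For $j\geq4$, (\ref{param}) gives
\[
Q^j|R\nabla^jh|\lesssim RQ^4T^{-3}=a^4H/T\leq1.
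\]
Hence Lemma \ref{weyl} applies to $S_x$ with this $E$, and
\[
|S_x|\lesssim L^{-1}\int_{|y-x|\lesssim D}
N\big(R\nabla^2h(y),E_{\bar y}(J,Q)\big)^{1/2}dy.
\]
Integrating over $X_1$ and using Lemma \ref{hess}, we obtain the bound
in (\ref{goal}).

\medskip

{\it Case 2: $x\in X_2$.} Let $M$ be the linear map which multiplies
$\bar x$ by $Q$ and multiplies vectors orthogonal to $\bar x$ by $H$.
Then $\det M=QH^3=L^2$, and
\[
S_x=L^{-2}\int_{|z-x|\leq2D}\ \sum_kf_x(k)\psi(M^{-1}(k-z))\,dz.
\]
Apply the Cauchy--Schwarz inequality in $z$, extend the integral to
$\R^4$ and expand the square. We get van der Corput's inequality
\begin{equation}\label{vdc}
|S_x|^2\lesssim D^4L^{-2}\sum_{q\in\Z^4,\ |M^{-1}q|\leq2}|S_{x,q}|.
\end{equation}
By Lemma \ref{short}, the terms with $|q|\leq C_0H$ contribute
$\lessapprox D^4$ to the last sum.

Let $q$ be one of the other terms. If $|y-x|\leq2D$, then by
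(\ref{param2})
\[
\dist(q,\R\bar y)\leq2H+O(QD/T)\leq3H,
\]
so that $q\in{\cal Q}(\bar y)$. By (\ref{derivs}), (\ref{Bq}) and
(\ref{param2}), for $|z|\leq L$ and $j\geq3$ we have
\[
L^2|\nabla^2G_q(y+z)-B_q(y)|+L^j|\nabla^jG_q(y+z)|
\lesssim RQL^3T^{-3}\leq1.
\]
Lemma \ref{weyl}, with the ball of radius $L$, now gives
\[
|S_{x,q}|\lesssim L^{-2}\int_{|y-x|\leq2D}N(B_q(y),L)^{1/2}dy.
\]
We sum over these $q$ and integrate in $x$. By Lemma \ref{long}, the
result is $\lessapprox D^4T^4$. Returning to (\ref{vdc}), we find that
\[
\int_{X_2}|S_x|^2dx\lessapprox D^8T^4L^{-2}.
\]
Since $|X_2|\lesssim T^4$, the Cauchy--Schwarz inequality completes the
proof of (\ref{goal}).
\qed


\section{Properties of harmonic cubic forms}\label{harm}

It remains to prove Lemma \ref{sum}. Let $F$ be a real symmetric
trace-free trilinear form on Euclidean $\R^3$; equivalently, $F(x,x,x)$
is a harmonic polynomial. For $\theta\in S^2$, let $\gap(\theta)\geq0$
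be the difference of the two eigenvalues of $F(\theta,\cdot,\cdot)$ on
$\theta^\perp$.

\begin{lemma}\label{sublevel}
If $\|F\|=1$ and $0<\lambda\leq1$, then
\[
|\{\theta\in S^2:\ \gap(\theta)\leq\lambda\}|\leq C\lambda\log(2/\lambda),
\]
where $C$ is an absolute constant.
\end{lemma}

\pf We use the classical correspondence between harmonic cubics and
binary sextics. For $z\in{\mathbb C}$ let
\[
\nu(z)=(1-z^2,\ i(1+z^2),\ 2z),\qquad
\theta(z)=\frac{(-2\operatorname{Re}z,\ -2\operatorname{Im}z,\ 1-|z|^2)}
{1+|z|^2}.
\]
The real and imaginary parts of $\nu/(1+|z|^2)$ form an orthonormal
basis of $\theta^\perp$. If $(c_{ij})$ is the matrix of
$F(\theta,\cdot,\cdot)$ in this basis, then
\[
\gap(\theta)=|c_{11}-c_{22}+2ic_{12}|
=(1+|z|^2)^{-2}|F(\nu,\nu,\theta)|.
\]
Let $p(z)=F(\nu,\nu,\nu)=\sum_{j=0}^6p_jz^j$. Since
$\nu'=2\overline z(1+|z|^2)^{-1}\nu+2\theta$, we have
\begin{equation}\label{G}
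G(z):=6F(\nu,\nu,\theta)=p'(z)-\frac{6\overline z\,p(z)}{1+|z|^2}.
\end{equation}

The polynomial $p$ is not zero. Otherwise $F(x,x,x)$ would vanish on the
complex cone $x\cdot x=0$ and would have the form $(x\cdot x)\ell(x)$,
and this is harmonic only when $\ell=0$. Moreover, the identity
$\overline{\nu(z)}=-\overline z^{\,2}\nu(-1/\overline z)$ shows that
$|p_j|=|p_{6-j}|$. Hence $p_0,p_1,p_2,p_3$ cannot all vanish.

By compactness and rotation invariance, it suffices to show the
following. For every $F_0$ of norm 1 there is a disc $\Delta$ about 0
such that
\begin{equation}\label{local}
|\{z\in\Delta:\ |G(z)|\leq\lambda\}|\lesssim\lambda\log(2/\lambda)
\end{equation}
uniformly for $F$ near $F_0$. This is clear if $G(0)\neq0$ for $F_0$.
Otherwise, we claim that for suitable $\Delta$ and all $F$ near $F_0$,
\begin{equation}\label{diam}
\operatorname{diam}\{z\in\Delta:\ |\nabla G(z)|\leq r\}\lesssim r
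\quad\hbox{for all }r>0.
\end{equation}
If $\nabla G(0)\neq0$ for $F_0$, the set is empty for small $r$. If
$G(0)=0$ and $\nabla G(0)=0$, then (\ref{G}) gives $p_0=p_1=p_2=0$, so
that $p_3\neq0$ and $\partial_zG=6p_3z+O(|z|^2)$. For small $\Delta$ and
$F$ near $F_0$, the map $z\mapsto\partial_zG$ is then $C^1$-close to a
fixed invertible linear map. It is therefore uniformly bi-Lipschitz on
$\Delta$, which proves (\ref{diam}).

Consider the part of the set in (\ref{local}) where
$r\leq|\nabla G|\leq2r$. It is covered by four pieces, on each of which
one partial derivative of $\operatorname{Re}G$ or $\operatorname{Im}G$
has size $\gtrsim r$. Since $G$ is a rational function of bounded degree
in $\operatorname{Re}z$ and $\operatorname{Im}z$, a line in the
corresponding coordinate direction meets such a piece in $O(1)$
intervals, each of length $O(\lambda/r)$. By (\ref{diam}), each piece
has measure $O(\lambda)$. The set where $|\nabla G|\leq\lambda^{1/2}$
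also has measure $O(\lambda)$, again by (\ref{diam}). Summing over
dyadic $r$ with $\lambda^{1/2}\lesssim r\lesssim1$, we obtain
(\ref{local}).
\qed

\bigskip

\underline{Proof of Lemma \ref{sum}.}
The term $q=0$ is $O(H^4)$. We group the other terms according to
$U\leq|q|<2U$, where $U$ is dyadic and $1\leq U\lesssim H$. Let $u=q/U$,
let $s_i(u)=\sigma_i(q)/U$ be the singular values of $A_\om(u)$, and put
\[
\Psi(s)=1+\min(U,\gamma_0/s).
\]
Each factor in the lemma is $\lesssim(H/U)\Psi(s_i(u))$. It is thus
enough to prove that
\begin{equation}\label{dyad}
\sum_{u\in U^{-1}\Z^4,\ 1\leq|u|<2}\ \prod_{i=1}^4\Psi(s_i(u))
\lessapprox U^4.
\end{equation}

Suppose first that $\theta=\dist(u,\R\om)\leq c$. By Lemma
\ref{sing}(i), the product is $\lesssim\min(U,\theta^{-2})$. For
$\lambda\geq1/U$ there are $O(\lambda^3U^4)$ points with
$\theta\leq\lambda$. These terms therefore contribute $O(U^4)$.

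Suppose next that $\theta>c$, so that $|u'|\approx1$. Write
$\gamma=\gamma(\om)$ and
\[
d_j=|u_0-\rho_j(u')|,\qquad g=(\rho_2(u')-\rho_1(u'))/\gamma.
\]
One of $d_1,d_2$ is at least $\gamma g/2$. By Lemma \ref{sing}(ii), and
because $\gamma_0\leq\min(1,\gamma)$, the product in (\ref{dyad}) is
\begin{equation}\label{weight}
\lesssim\Psi(\gamma g)\big(\Psi(d_1)+\Psi(d_2)\big)
\lesssim\min(U,g^{-1})\sum_{j=1}^2\min(U,d_j^{-1}).
\end{equation}
In the region $|u'|\approx1$ the functions $\rho_j$ have Lipschitz
constant $O(\gamma)$. Hence $d_1$, $d_2$ and $g$ have Lipschitz constant
$O(1)$ there. Let $1/U\leq\lambda,\lambda'\lesssim1$, and place a ball
of radius $c'/U$, with $c'$ small, around each of our points which
satisfies $d_j\leq\lambda$ and $g\leq\lambda'$. These balls are
disjoint, and they lie in the set
\[
\{u:\ |u'|\approx1,\ d_j\lesssim\lambda,\ g\lesssim\lambda'\}.
\]
To estimate its measure, integrate first in $u_0$. Then use polar
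coordinates for $u'$, and apply Lemma \ref{sublevel} to $F_\om/\gamma$
on the Euclidean space $(\Pi_\om,\langle\cdot,\cdot\rangle_\om)$. The
measure is $\lesssim\lambda\lambda'\log(2U)$, so there are
$\lessapprox\lambda\lambda'U^4$ such points. We now sum (\ref{weight})
over the dyadic values of $\lambda$ and $\lambda'$, and (\ref{dyad})
follows.
\qed


\begin{thebibliography}{99}

\bibitem{BQ} Y. Benoist and J.-F. Quint, {\it Random walks on finite
volume homogeneous spaces}, Invent. Math. 187 (2012), 37--59.

\bibitem{BG} V. Bentkus and F. G\"otze, {\it On the lattice point
problem for ellipsoids}, Acta Arith. 80 (1997), 101--125.

\bibitem{BGHM} P. Buterus, F. G\"otze, T. Hille and G. Margulis,
{\it Distribution of values of quadratic forms at integral points},
Invent. Math. 227 (2022), 857--961.

\bibitem{Da} H. Davenport, {\it Indefinite quadratic forms in many
variables (II)}, Proc. London Math. Soc. (3) 8 (1958), 109--126.

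\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, {\it Upper bounds and
asymptotics in a quantitative version of the Oppenheim conjecture},
Ann. of Math. 147 (1998), 93--141.

\bibitem{Go} F. G\"otze, {\it Lattice point problems and values of
quadratic forms}, Invent. Math. 157 (2004), 195--226.

\bibitem{Gu} J. Guo, {\it On lattice points in large convex bodies},
Acta Arith. 151 (2012), 83--108; arXiv:1007.4284.

\bibitem{Hl} E. Hlawka, {\it \"Uber Integrale auf konvexen K\"orpern I},
Monatsh. Math. 54 (1950), 1--36.

\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem{KN} E. Kr\"atzel and W. G. Nowak, {\it Lattice points in large
convex bodies, II}, Acta Arith. 62 (1992), 285--295.

\bibitem{Mu} W. M\"uller, {\it Lattice points in large convex bodies},
Monatsh. Math. 128 (1999), 315--330.

\end{thebibliography}

\end{document}
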